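\documentclass{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Sum-networks from closed incidence structures: exact capacity and extremal dependence on the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a sum-network, every terminal of a directed acyclic network must recover the finite-field sum of all source messages. Tripathy and Ramamoorthy associated such a network with each incidence structure. They found its computation capacity when a certain matrix is diagonal and a balance condition holds, and left the non-diagonal case open. We give a capacity formula, in terms of a M\"obius function, for a class that contains every diagonal case and every structure closed under intersection. Linear codes attain it. Projective geometries then yield networks with $N$ sources and $N$ terminals whose capacity is $1$ over one characteristic and $N^{-1+o(1)}$ over all others. The earlier examples reach order $N^{-1/2}$, and the exponent $-1$ is optimal. A second construction, with $k$ sources, has capacities $1$ and $\Theta(1/k)$, which is optimal up to a constant factor. Finally, for unrestricted incidence structures we show that the capacity encodes the broadcast rate of an arbitrary undirected index coding problem.
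\end{abstract}

\begin{IEEEkeywords}
network coding, function computation, sum-networks, characteristic, M\"obius inversion, index coding
\end{IEEEkeywords}

\section{Introduction}
Many distributed systems need an aggregate of their data more than the data itself. A network serving such a system can save bandwidth by combining messages in transit, and the basic question is how many values of the aggregate it can deliver per use.

Network coding \cite{ACLY} supplies a model for this question. Independent messages enter a directed acyclic network of noiseless links, and the nodes may transmit arbitrary functions of their inputs. When terminals ask for messages, the capacity is the same over all alphabets \cite{CDFZ}. When a single terminal asks for a linear function, the capacity is given by a minimum cut \cite{AFKZ}. Both properties fail for \textit{sum-networks} \cite{R08,RL13,RD12}, in which several terminals ask for the sum of all messages over a finite field.

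Tripathy and Ramamoorthy \cite{TR} demonstrated this with a sum-network $\calN(A)$ built from the incidence matrix $A$ of a set system. Their capacity theorem requires a matrix $\Delta_A$, which records the overlaps between blocks, to be diagonal. Each terminal then has just one overcounted message to correct, and that message can be forwarded without coding. They asked for capacity-achieving codes when $\Delta_A$ is not diagonal.

We approach this question through inclusion-exclusion. To a set $D$ of points we attach the sum of the messages whose blocks contain $D$. Under a closure condition, every terminal needs a combination of these sums, with coefficients given by a M\"obius function. The sums with nonzero coefficients turn out to be exactly what the network has to carry. This determines the capacity, and it gives access to structures with many more blocks than points, where the characteristic has a much larger effect.

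Section \ref{sec:related} reviews earlier work and lists our results. Sections \ref{sec:setup} and \ref{sec:constr} set up the model and the networks. Section \ref{sec:upper} proves an upper bound, and Section \ref{sec:codes} gives the codes and the capacity theorem. Section \ref{sec:char} studies the dependence on the characteristic. Section \ref{sec:disc} treats unrestricted structures and compares our results with earlier ones, and Section \ref{sec:concl} concludes.

\section{Background, Related Work and Summary of Contributions}\label{sec:related}
If every source of a sum-network can reach every terminal, rate $1$ is achievable with two sources or two terminals \cite{R08}, but not always with three of each \cite{RL13}. Rai, Dey and Shenvi \cite[Theorem 8]{RDS} proved that such a network has capacity at least $2/k$, where $k\geq2$ is the smaller of the numbers of sources and terminals. They suspected this bound to be very loose for $k>3$. Rai and Das \cite{RaiDas} constructed networks of capacity $1/a$ with $\Theta(a^2)$ sources and terminals. The dependence of \textit{linear} codes on the characteristic was studied in \cite{RD12,DasRai}. More recently, Xu and Ge \cite{XuGe} expressed the linear computing capacity of three-layer networks with a vector-linear target as an optimization over row spaces. Our upper bounds hold for nonlinear codes as well.

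The closest work is \cite{TR}, which extends \cite{TR14,TR15}. For an $r\times c$ matrix $A$, it gives a rank upper bound \cite[Theorem 3]{TR}. It shows that the capacity is $r/(r+c)$ if $\Delta_A$ is diagonal with nonzero diagonal entries and the support of $A$ carries a nonnegative integer matrix with row sums $c$ and column sums $r$ \cite[Theorem 5]{TR}. Some further diagonal cases are settled in \cite[Propositions 3 and 4]{TR}.

We use several ideas from elsewhere. The M\"obius factorization of a matrix whose entries depend on intersections is due to Lindstr\"om \cite{Lind} and Wilf \cite{Wilf}. Lov\'asz and Saks \cite{LS} applied it to communication complexity, and we also borrow their rank-halving argument. The distribution of symbols among edges follows the flow argument of \cite{TR}. Large differences between ranks over two fields were exploited for linear index codes by Lubetzky and Stav \cite{LuSt}.

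\subsection{Summary of contributions}
\begin{itemize}
\item We determine the capacity of $\calN(A)$ for every structure that is closed over the given field (Theorem \ref{thm:main}). This covers all diagonal $\Delta_A$, with no further hypothesis, and all intersection-closed structures, which are typically non-diagonal. For every other $A$ we give an explicit code and an upper bound. These agree asymptotically for Steiner systems outside finitely many characteristics.
\item With $N$ sources and $N$ terminals, the capacities of $\calN(A)$ over two characteristics can differ by a factor $N/2^{O(\sqrt{\log N})}$. Among closed structures this is optimal up to the constant in the exponent. We also describe all ways in which the capacity of an intersection-closed structure can vary with the characteristic.
\item With $k$ sources and any number of terminals, the factor can be $\Theta(k)$, the largest possible order. The same construction shows that the bound $2/k$ of \cite{RDS} is within a factor of two of the truth.
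\item Determining the capacity of $\calN(A)$ for all $A$ would determine the index coding rate of every undirected graph. In general, linear codes do not achieve the capacity and the rank bound of \cite{TR} is not tight.
\end{itemize}

\section{Problem formulation and Preliminaries}\label{sec:setup}
Let $\F$ be a finite field of size $q$ and characteristic $\ch(\F)$. In an $(m,n)$ network code, each source observes a message in $\F^m$. Each edge carries a vector in $\F^n$, computed from the message at its tail if the tail is a source, and from the incoming vectors otherwise. The code is \textit{valid} if every terminal recovers the sum of all messages, for all values of the messages. The \textit{computation capacity} $C_\F$ is the supremum of the rate $m/n$ over valid codes. The \textit{linear capacity} is the supremum over valid $\F$-linear codes. In entropy calculations, the messages are independent and uniform and logarithms have base $q$.

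Let $\calP=\{1,\ldots,r\}$ be a set of \textit{points}. By a \textit{family} we mean a set $\calD$ of nonempty subsets of $\calP$ that includes all singletons.

\begin{definition}\textit{Weights.}
The weights of $\calD$ are the integers $w(D)$, $D\in\calD$, defined recursively by
\begin{equation}\label{eq:weights}
\sum_{D\in\calD,\;D\subseteq E} w(D)=1\quad\text{for all }E\in\calD.
\end{equation}
A member $D$ is \textit{active} over $\F$ if $\ch(\F)\nmid w(D)$.
\end{definition}

Thus $w(D)=-\mu(\emptyset,D)$, where $\mu$ is the M\"obius function of $\calD\cup\{\emptyset\}$ ordered by inclusion \cite{Rota}. Singletons have weight $1$ and are always active.

\begin{definition}\textit{Closed family.}
The family $\calD$ is \textit{$\F$-closed} if, whenever $E,E'\in\calD$ intersect,
\begin{equation}\label{eq:closed}
\sum_{D\in\calD,\;D\subseteq E\cap E'} w(D)=1\quad\text{in }\F.
\end{equation}
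It is \textit{intersection-closed} if $E\cap E'\in\calD$ for all such $E,E'$.
\end{definition}

By \eqref{eq:weights}, an intersection-closed family is $\F$-closed for every $\F$.

\begin{definition}\textit{Density.}
Let $\nu(S)$ be the number of active members of $\calD$ contained in $S\subseteq\calP$. The density of $\calD$ over $\F$ is
\[
\delta_\F(\calD)=\max_{\emptyset\neq S\subseteq\calP}\frac{\nu(S)}{|S|}\geq 1 .
\]
\end{definition}

\begin{lemma}\label{lem:regular}
If, for each $j$, all points lie in equally many active members of size $j$, then $\delta_\F(\calD)=\nu(\calP)/r$.
\end{lemma}
\begin{IEEEproof}
Let each active $D$ give $1/|D|$ to each of its points. Every point receives $\nu(\calP)/r$. The active members inside $S$ give a total of $\nu(S)$ to points of $S$, so $\nu(S)\leq|S|\nu(\calP)/r$.
\end{IEEEproof}

\begin{example}\label{eg:weights}
If $\calD$ contains all nonempty subsets of $D$, then $w(D)=(-1)^{|D|-1}$. Next, for a prime $p$, let $\calP$ be the set of one-dimensional subspaces of $GF(p)^d$. Let $\calD$ consist of all nonzero subspaces, viewed as sets of points. This family is intersection-closed, and a subspace of dimension $j$ has weight $(-1)^{j-1}p^{\binom j2}$ \cite{Rota}.
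\end{example}

\section{Construction of the sum-networks}\label{sec:constr}
We recall the construction of \cite{TR}, in a notation that treats points and blocks alike. Let $A$ be an $r\times c$ $(0,1)$-matrix with no zero column. Its $j$-th column is the indicator vector of a \textit{block} $B_j\subseteq\calP$. Let $a$ range over the $N=r+c$ rows and columns of $A$. The \textit{support} $E_a$ is $\{i\}$ if $a$ is row $i$, and $B_j$ if $a$ is column $j$. The network $\calN(A)$ has the following parts.
\begin{enumerate}
\item For each $a$, there is a source $s_a$ with message $X_a$, and a terminal $t_a$.
\item For each point $i$, there is a \textit{bottleneck} edge $e_i$.
\item Whenever $i\in E_a$, there are edges from $s_a$ to the tail of $e_i$ and from the head of $e_i$ to $t_a$.
\item Whenever $E_a\cap E_b=\emptyset$, there is a \textit{direct} edge from $s_b$ to $t_a$.
\end{enumerate}
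We write $C_\F(A)$ for its capacity and $\phi_i$ for the vector on $e_i$. The distinct supports form a family, which we denote by $\calE=\calE(A)$.

The $c\times c$ matrix $\Delta_A$ has entries $\max\{|B_j\cap B_{j'}|-1,0\}$. In \cite{TR} it is written $A^TA-(A^TA)_\#$. The next proposition places the diagonal case inside our setting.

\begin{proposition}\label{prop:diag}
If $\Delta_A$ is diagonal over $\F$, then $\calE$ is $\F$-closed, and $w(B)=1-|B|$ in $\F$ for every block $B$ with $|B|\geq2$.
\end{proposition}
\begin{IEEEproof}
By hypothesis, any two distinct intersecting members of $\calE$ have $|E\cap E'|=1$ in $\F$. In particular, $|D|=1$ in $\F$ whenever $D\in\calE$ is properly contained in another member.

We prove the formula for $w(B)$ by induction on $|B|$. A non-singleton member $D\subsetneq B$ has $w(D)=1-|D|=0$ in $\F$. Hence \eqref{eq:weights} gives $w(B)=1-|B|$.

Now let $E\neq E'$ intersect. A non-singleton member $D\subseteq E\cap E'$ is properly contained in $E$ or in $E'$, so it is inactive. The sum in \eqref{eq:closed} is therefore $|E\cap E'|=1$. For $E=E'$, \eqref{eq:closed} follows from \eqref{eq:weights}.
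\end{IEEEproof}

\section{Upper bound on the computation capacity}\label{sec:upper}
For nonempty sets $E,D\subseteq\calP$, define the partial sums
\[
Z_E=\sum_{b:\,E_b\cap E\neq\emptyset}X_b,\qquad Y_D=\sum_{b:\,E_b\supseteq D}X_b .
\]
The first assertion below is \cite[Lemma 1]{TR}.

\begin{lemma}\label{lem:partial}
In a valid code, $Z_E$ is a function of $(\phi_i)_{i\in E}$ for every $E\in\calE$. Conversely, let $n\geq m$, and let each $\phi_i\in\F^n$ be a function of the messages $X_b$ with $i\in E_b$. If these functions have the stated property, they extend to a valid $(m,n)$ code.
\end{lemma}
\begin{IEEEproof}
Let $E=E_a$, and replace by zero all messages whose supports miss $E$. This changes neither $Z_E$ nor any $\phi_i$ with $i\in E$. The direct edges into $t_a$ now carry constants, and the sum that $t_a$ decodes is $Z_E$. For the converse, let all other edges forward their inputs. Then $t_a$ adds to $Z_E$ the messages on its direct edges.
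\end{IEEEproof}

\begin{lemma}\label{lem:expand}
Let $\calD\supseteq\calE$ be an $\F$-closed family with weights $w$. For every $E\in\calE$,
\begin{equation}\label{eq:expand}
Z_E=\sum_{D\in\calD,\;D\subseteq E}w(D)\,Y_D .
\end{equation}
\end{lemma}
\begin{IEEEproof}
The coefficient of $X_b$ on the right is the sum of $w(D)$ over the members $D\subseteq E\cap E_b$. This sum is empty if $E\cap E_b=\emptyset$, and equals $1$ by \eqref{eq:closed} otherwise.
\end{IEEEproof}

A suitable $\calD$ exists for every $A$, since we may take all nonempty intersections of members of $\calE$.

\begin{theorem}\label{thm:upper}
Let $\calD\supseteq\calE$ be $\F$-closed and let $S\subseteq\calP$. Suppose that $\nu^\circ(S)$ of the $\nu(S)$ active members of $\calD$ inside $S$ do not belong to $\calE$. Then every valid $(m,n)$ code for $\calN(A)$ satisfies
\[
n|S|\geq m\bigl(\nu(S)-2\nu^\circ(S)\bigr).
\]
\end{theorem}
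\begin{IEEEproof}
Suppose we are given $(\phi_i)_{i\in S}$, together with $Y_D$ for the active sets $D\subseteq S$ outside $\calE$. These data take at most $q^{n|S|+m\nu^\circ(S)}$ values. We claim that they determine $Y_E$ for every active $E\in\calE$ with $E\subseteq S$. By \eqref{eq:expand},
\begin{equation}\label{eq:solve}
w(E)Y_E=Z_E-\sum_{D\in\calD,\;D\subsetneq E}w(D)Y_D .
\end{equation}
Here $Z_E$ is known by Lemma \ref{lem:partial}. Each term of the sum is zero, is given, or is known by induction on $|E|$. Since $w(E)\neq0$ in $\F$, the claim follows.

For each $E'\in\calE$, choose one message with support $E'$. Its coefficient in $Y_E$ is $1$ if $E\subseteq E'$ and $0$ otherwise. When $\calE$ is ordered by size, these coefficients form a triangular matrix with unit diagonal. The forms $Y_E$, $E\in\calE$, are thus linearly independent. The recovered vectors therefore take $q^{m(\nu(S)-\nu^\circ(S))}$ values, and comparing the two counts proves the theorem.
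\end{IEEEproof}

For $\calD=\calE$, this argument evaluates the rank that appears in \cite[Theorem 3]{TR}.

\section{Linear network codes for the constructed sum-networks}\label{sec:codes}
The codes of \cite{TR} use the spare room on a bottleneck for pieces of individual messages. Ours use it for pieces of the sums $Y_D$. We begin with an example.

\begin{example}
Take four points and the blocks $12$, $123$ and $124$. Every off-diagonal entry of $\Delta_A$ is $1$. The family $\calE$ is intersection-closed, each block has weight $-1$, and the density is $7/4$. We have $Y_{12}=X_{12}+X_{123}+X_{124}$, $Y_{123}=X_{123}$ and $Y_{124}=X_{124}$.

Let $m=4$ and $n=7$. Edge $e_i$ carries $Y_{\{i\}}$ and three more symbols. On $e_3$ and $e_4$, these are the first three components of $Y_{123}$ and $Y_{124}$, respectively. Edge $e_1$ takes the last component of $Y_{123}$ and half of $Y_{12}$. Edge $e_2$ takes the last component of $Y_{124}$ and the other half of $Y_{12}$. The terminal of block $123$, for instance, computes
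\[
Z_{123}=Y_{\{1\}}+Y_{\{2\}}+Y_{\{3\}}-Y_{12}-Y_{123}.
\]
The rate $4/7$ meets the bound of Theorem \ref{thm:upper}.
\end{example}

\begin{theorem}\label{thm:code}
For every $A$ and every $\F$-closed family $\calD\supseteq\calE$, the network $\calN(A)$ has a valid linear code of rate $1/\delta_\F(\calD)$.
\end{theorem}
\begin{IEEEproof}
Choose integers with $n/m=\delta_\F(\calD)$, so that $n\geq m$. Form a bipartite graph. One side consists of the $m$ components of $Y_D$ for each active $D\in\calD$. The other consists of the $n$ positions on each bottleneck. Join each component of $Y_D$ to all positions on the edges $e_i$ with $i\in D$.

Take any set of components, and let $S$ be the union of the corresponding sets $D$. There are at most $m\nu(S)\leq n|S|$ components in the set, and they have $n|S|$ neighbors. By Hall's marriage theorem, all components can be assigned to distinct neighboring positions. Transmit each component in its position, and fill the unused positions with zeros.

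If $i\in D$, every message in $Y_D$ has a support containing $i$, so the tail of $e_i$ can compute what it has to send. If $E\in\calE$ and $D\subseteq E$ is active, all components of $Y_D$ appear in $(\phi_i)_{i\in E}$. These vectors therefore give $Z_E$ by \eqref{eq:expand}, and Lemma \ref{lem:partial} completes the proof.
\end{IEEEproof}

We now obtain our main result.

\begin{theorem}\label{thm:main}
If $\calE(A)$ is $\F$-closed, then
\[
C_\F(A)=\min_{\emptyset\neq S\subseteq\calP}\frac{|S|}{\bigl|\{D\in\calE: D\subseteq S,\ \ch(\F)\nmid w(D)\}\bigr|},
\]
and a linear code attains this rate. In particular, the formula holds if $\Delta_A$ is diagonal over $\F$, and it holds over every field if $\calE(A)$ is intersection-closed.
\end{theorem}
\begin{IEEEproof}
Apply Theorems \ref{thm:upper} and \ref{thm:code} with $\calD=\calE$, for which $\nu^\circ=0$. The diagonal case is covered by Proposition \ref{prop:diag}.
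\end{IEEEproof}

\begin{corollary}\label{cor:diag}
Let $\Delta_A$ be diagonal over $\F$, and let $b(S)$ be the number of blocks $B\subseteq S$ with $\ch(\F)\nmid|B|-1$. Then
\[
C_\F(A)=\min_{\emptyset\neq S\subseteq\calP}\frac{|S|}{|S|+b(S)}.
\]
\end{corollary}
\begin{IEEEproof}
By Proposition \ref{prop:diag}, $\nu(S)=|S|+b(S)$.
\end{IEEEproof}

This settles the networks of all simple graphs, in both the normal and the transposed form of \cite{TR}. It also contains \cite[Theorem 5]{TR}. There $b(\calP)=c$, and summing the entries of the assumed nonnegative matrix over the rows in $S$ gives $r\,b(S)\leq c|S|$. The minimum is then $r/(r+c)$.

The next two corollaries concern non-diagonal matrices.

\begin{corollary}\label{cor:pg}
For a prime $p$ and $d\geq2$, let $A_{p,d}$ have the one-dimensional subspaces of $GF(p)^d$ as points and all larger subspaces as blocks. Then $r=(p^d-1)/(p-1)$, $N$ is the number of nonzero subspaces, and
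\[
C_\F(A_{p,d})=\begin{cases}1,&\text{if }\ch(\F)=p,\\ r/N,&\text{otherwise.}\end{cases}
\]
\end{corollary}
\begin{IEEEproof}
By Example \ref{eg:weights}, only the points are active in characteristic $p$, while all members are active in every other characteristic. Apply Theorem \ref{thm:main} and Lemma \ref{lem:regular}.
\end{IEEEproof}

In the same way, if $\calE$ consists of the nonempty faces of a simplicial complex, then every face is active over every field. The capacity is then the least ratio of vertices to nonempty faces in an induced subcomplex.

A $t$-$(v,\kappa,1)$ design has $v$ points and blocks of size $\kappa$, and every $t$ points lie in exactly one block. The case $t=2$ is solved in \cite{TR}. For larger $t$, our two bounds give the following.

\begin{corollary}\label{cor:steiner}
Fix $\kappa>t\geq2$. Let $A$ be the incidence matrix of a $t$-$(v,\kappa,1)$ design with $c$ blocks, and put $h=\sum_{j=1}^{t-1}\binom vj$. If $\ch(\F)\nmid\binom{\kappa-1}{t-1}$, then
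\[
\frac{c-h+2v}{v}\leq\frac1{C_\F(A)}\leq\frac{c+h}{v},
\]
so $C_\F(A)=(1+O(1/v))\,v/c$ as $v\to\infty$. Otherwise, $C_\F(A)\geq v/h$.
\end{corollary}
\begin{IEEEproof}
Let $\calD$ consist of the blocks and the $h$ nonempty sets of fewer than $t$ points. It is intersection-closed. The small sets have weight $\pm1$, and each block has weight
\[
\sum_{j=0}^{t-1}(-1)^j\binom\kappa j=(-1)^{t-1}\binom{\kappa-1}{t-1}.
\]
By Lemma \ref{lem:regular}, the density is $(c+h)/v$ if the blocks are active, and $h/v$ if they are not. Apply Theorem \ref{thm:code}, and Theorem \ref{thm:upper} with $S=\calP$ and $\nu^\circ(\calP)=h-v$. Finally, $c=\binom vt/\binom\kappa t$ and $h=O(v^{t-1})$.
\end{IEEEproof}

\section{Dependence of the capacity on the characteristic}\label{sec:char}
In every network considered here, each source reaches each terminal, and some source-terminal pair is separated by a single edge. With $k\geq2$ sources, any such network has capacity between $2/k$ and $1$ over every field \cite{RDS}. Two of its capacities can therefore differ by a factor of at most $k/2$. We examine how closely this limit can be approached.

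\subsection{Networks from closed structures}
\begin{theorem}\label{thm:gap}
(i) The network $\calN(A_{p,d})$ has capacity $1$ in characteristic $p$. In every other characteristic, its capacity is at most $2p^{2\sqrt{\log_pN}}/N$.

(ii) Let $A$ be any matrix with $C_\F(A)=1$, and suppose that $\calE(A)$ is $\F'$-closed. Then $C_{\F'}(A)\geq 2^{\frac12\sqrt{\log_2N}}/(2N)$.
\end{theorem}
\begin{IEEEproof}
(i) There are at least $p^{\lfloor d^2/4\rfloor}\geq p^{(d-1)^2/4}$ subspaces of dimension $\lfloor d/2\rfloor$. Hence $d-1\leq2\sqrt{\log_pN}$. Since $r<2p^{d-1}$, the bound follows from Corollary \ref{cor:pg}.

(ii) We first prove a rank estimate by the halving method of \cite{LS}. Suppose that the zeros of a $(0,1)$-matrix can be covered by at most $s$ all-zero submatrices, where $s\geq1$, and that its rank over $\F$ is less than $2^h$. We claim that its rank over $\F'$ is at most $(s+1)^h-1$.

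The case $h=0$ is trivial. For $h\geq1$, consider one of the covering submatrices, with row set $I$ and column set $J$. The strip of rows $I$ and the strip of columns $J$ meet in a zero block, so their ranks over $\F$ add up to less than $2^h$. Delete a strip of rank less than $2^{h-1}$, and repeat on the remaining matrix. After at most $s$ deletions, what remains is empty or all ones. Applying induction to the deleted strips bounds the rank over $\F'$ by
\[
1+s\bigl((s+1)^{h-1}-1\bigr)\leq(s+1)^h-1 .
\]

Now fix $S\subseteq\calP$ of size $s\geq1$. Let $M$ be the $(0,1)$-matrix whose rows list the coefficients of $Z_E$, for $E\in\calE$ with $E\subseteq S$. By Lemma \ref{lem:partial}, each valid code over $\F$ has $m\rank_\F M\leq ns$. Since $C_\F(A)=1$, we get $\rank_\F M\leq s$. Let $\nu(S)$ count the members of $\calE$ inside $S$ that are active over $\F'$. By \eqref{eq:solve} and the independence of the $Y_E$, we have $\nu(S)\leq\rank_{\F'}M$.

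Exchange zeros and ones in $M$, which changes any rank by at most $1$. The zeros of the new matrix are covered by $s$ all-zero submatrices, one for each point of $S$. Put $x=\log_2(s+1)$. The claim, with $h=\lfloor x\rfloor+1$, gives $\nu(S)\leq2^{x(x+1)}$.

Let $L=\sqrt{\log_2N}$. If $x\leq L/2$, then
\[
\nu(S)\leq2^{L^2/4+L/2}\leq2N2^{-L/2},
\]
because $L\leq1+3L^2/4$. If $x>L/2$, then $s\geq2^{L/2}/2$, while $\nu(S)\leq N$. In both cases $\nu(S)/s\leq2N2^{-L/2}$, and Theorem \ref{thm:main} applies.
\end{IEEEproof}

We can also say exactly which patterns of capacities occur.

\begin{proposition}\label{prop:profile}
Let $\gamma$ map the primes to rationals in $(0,1]$. The following are equivalent.
\begin{enumerate}
\item There is an $A$, with $\calE(A)$ intersection-closed, such that $C_\F(A)=\gamma(\ch(\F))$ for every finite field $\F$.
\item There is a $\gamma_0$ such that $\gamma(p)\geq\gamma_0$ for all $p$, with equality for all but finitely many $p$.
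\end{enumerate}
\end{proposition}
\begin{IEEEproof}
Active members have nonzero weight, and outside finitely many characteristics all members of nonzero weight are active. So 1) implies 2) by Theorem \ref{thm:main}.

For the converse, take a rational $\rho>0$ and an integer $g\geq2$. Write $1/\rho=\sum_{i=1}^\kappa1/d_i$ with positive integers $d_i$, where $\kappa-1=g^e$ and $e\geq1$. This is possible because the identity $1/d=1/(2d)+1/(2d)$ lets us increase the number of terms at will.

Take as points the axis-parallel lines of a $d_1\times\cdots\times d_\kappa$ grid. Each cell defines a block, consisting of the $\kappa$ lines through it. Two blocks share at most one point, so the family is intersection-closed, and each block has weight $-g^e$. Let each block give $\rho/d_i$ to its line in direction $i$. Each block gives $1$ in total, and each point receives $\rho$. Thus a set $S$ contains at most $\rho|S|$ blocks, with equality for $S=\calP$. The density of this structure is $1$ if $\ch(\F)\mid g$, and $1+\rho$ otherwise.

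Let $\Pi$ be a nonempty finite set of primes outside which $\gamma=\gamma_0$. Let $Q$ be their product, and let $\ell\notin\Pi$ be a prime. Take one structure with $g=Q$ and $1+\rho=1/\gamma_0$. For each $p\in\Pi$, take another with $g=\ell Q/p$ and $1+\rho=1/\gamma(p)$. When $\rho=0$, use a single point with a singleton block instead. The density of the disjoint union is the largest of the individual densities. This is $1/\gamma(p)$ in characteristic $p\in\Pi$, and $1/\gamma_0$ in all other characteristics.
\end{IEEEproof}

\subsection{A gap of optimal order}
The factor $2^{O(\sqrt{\log N})}$ can be removed if we allow more terminals than sources. Fix $l,s\geq2$ and let $k=l(s-1)+1$. The network $\calN_{l,s}$ has sources $1,\ldots,k$. For each set $U$ of $s$ sources, it has a bottleneck $e_U$ whose tail is fed by the sources in $U$. There are two kinds of terminals.
\begin{enumerate}
\item For each $U$, a terminal receives the output of $e_U$ and has direct edges from the sources outside $U$.
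\item Take a source $j$ and a partition of the other sources into $l$ parts of size $s-1$. Adding $j$ to each part gives sets $U_1,\ldots,U_l$. For each such choice, a terminal receives the outputs of $e_{U_1},\ldots,e_{U_l}$. We call $j$ its \textit{center}.
\end{enumerate}

\begin{theorem}\label{thm:sunflower}
The capacity of $\calN_{l,s}$ is $1$ if $\ch(\F)\mid l-1$, and
\[
\frac{l}{l+s-1}=\frac{l^2}{l^2+k-1}
\]
otherwise. In both cases a linear code attains it.
\end{theorem}
\begin{IEEEproof}
Let $\phi_U$ be the vector on $e_U$, and put $T_U=\sum_{j\in U}X_j$. As in Lemma \ref{lem:partial}, the terminals of the first kind force $\phi_U$ to determine $T_U$. Hence $n\geq m$. For a terminal with center $j$,
\begin{equation}\label{eq:sunflower}
\sum_{a=1}^lT_{U_a}=\sum_{i=1}^kX_i+(l-1)X_j .
\end{equation}
If $\ch(\F)\mid l-1$, the choice $\phi_U=T_U$ is therefore a valid code of rate $1$.

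Assume now that $\ch(\F)\nmid l-1$. By \eqref{eq:sunflower}, in any valid code the vectors $\phi_{U_1},\ldots,\phi_{U_l}$ determine $X_j$. They are conditionally independent given $X_j$, since the sets $U_a\setminus\{j\}$ are disjoint. Thus
\[
m=I(X_j;\phi_{U_1},\ldots,\phi_{U_l})\leq\sum_{a=1}^lI(X_j;\phi_{U_a}).
\]
Every pair $(U,j)$ with $j\in U$ occurs in equally many of these inequalities. So the average of $I(X_j;\phi_U)$ over such pairs is at least $m/l$.

For $j_0\in U$, put $U'=U\setminus\{j_0\}$ and $X_{U'}=(X_j)_{j\in U'}$. Then
\begin{align*}
n&\geq I(X_{U'};\phi_U)+I(X_{j_0};\phi_U\mid X_{U'})\\
&\geq\sum_{j\in U'}I(X_j;\phi_U)+m .
\end{align*}
The second step uses the independence of the messages and the fact that $\phi_U$ determines $T_U$. Averaging over $(U,j_0)$ gives $n\geq m+(s-1)m/l$, which is the upper bound.

To attain it, let $\mathcal{K}$ be an extension of $\F$ of degree $u$ with at least $\binom ks$ elements. Assign distinct elements $\alpha_U\in\mathcal{K}$ to the bottlenecks. Let $m=lu$, and identify $X_j$, $\F$-linearly, with a polynomial $f_j$ over $\mathcal{K}$ of degree less than $l$. On $e_U$, send the polynomial $\sum_{j\in U}f_j$ and the values $f_j(\alpha_U)$ for all but one $j\in U$. This uses $n=(l+s-1)u$ symbols, and the omitted value can be found by subtraction. Terminals of the first kind receive $T_U$ and are satisfied. A terminal with center $j$ obtains $f_j$ at $l$ distinct points. It interpolates to find $X_j$ and then applies \eqref{eq:sunflower}.
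\end{IEEEproof}

Taking $l=p+1$ gives capacity $1$ in characteristic $p$ and $\Theta(1/k)$ in all others. For $p=2$, the two values are $1$ and $9/(k+8)$. Any finite set of primes can replace $p$ if we let $l-1$ be their product.

\section{Discussion and comparison with prior work}\label{sec:disc}
We now consider what happens without the closure hypothesis. In the index coding problem of an undirected graph $G$ \cite{BBJK}, a sender holds a message $x_v$ for each vertex $v$ and broadcasts one codeword. Receiver $v$ knows the messages of its neighbors and must decode $x_v$.

Let $c_G(M)$ be the least number of codewords when each message has $M$ possible values. The \textit{broadcast rate} \cite{AHLSW} is
\[
\beta(G)=\inf_{M\geq2}\frac{\log c_G(M)}{\log M}.
\]
Since $c_G$ is nondecreasing and submultiplicative, this infimum is also the limit as $M\to\infty$. Let $\beta_\F(G)$ be the corresponding infimum over $\F$-linear vector codes.

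Define a matrix $A_G$ with two blocks $B_v,B'_v$ for each vertex $v$. Its points are as follows.
\begin{itemize}
\item A \textit{hub} $o$ lies in every block.
\item For each $v$, a point $z_v$ lies in $B_v$ and $B'_v$ only.
\item Each block has two \textit{private} points, which lie in no other block.
\item Whenever two blocks belong to adjacent vertices, four \textit{link} points lie in these two blocks only.
\end{itemize}

\begin{theorem}\label{thm:index}
For every graph $G$ with at least one vertex and every finite field $\F$,
\[
C_\F(A_G)=\frac{1+\beta(G)}{1+2\beta(G)}.
\]
The linear capacity is given by the same expression with $\beta_\F(G)$ in place of $\beta(G)$.
\end{theorem}
\begin{IEEEproof}
Write $X_B$ for the message of block $B$, and $Y_i$ for $Y_{\{i\}}=Z_{\{i\}}$. All blocks meet, so $Z_B=\sum_{i\in B}Y_i-W_B$, where
\begin{align}
W_{B'_v}={}&(|B'_v|-1)X_{B'_v}+X_{B_v}\nonumber\\
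&+4\sum_{u\sim v}(X_{B_u}+X_{B'_u}),\label{eq:W}
\end{align}
and $W_{B_v}$ is obtained by exchanging $B_v$ and $B'_v$. By Lemma \ref{lem:partial}, the task is for each $\phi_i$ to determine $Y_i$, and for $(\phi_i)_{i\in B}$ to determine $W_B$.

For the lower bound, take an index code with messages in $\F^{m_2}$ and codewords in $\F^{m_1}$. Necessarily $m_1\geq m_2$. Put $m=m_1+m_2$ and $n=m+m_1$. Each $e_i$ carries $Y_i$ and has $m_1\geq m/2$ positions left, which we use as follows. Let $x_v=X_{B_v}+X_{B'_v}$.
\begin{itemize}
\item The private points of $B$ together carry $X_B$.
\item Each group of four link points carries the messages of its two blocks.
\item The point $z_v$ carries the first $m_1$ components of $x_v$.
\item The hub carries the index codeword for the last $m_2$ components of all the $x_v$.
\end{itemize}
The terminal of $B_v$ or $B'_v$ learns the message of its own block and both messages of every neighbor of $v$. It can thus decode $x_v$, and then evaluate \eqref{eq:W} or its counterpart. The rate is $(m_1+m_2)/(2m_1+m_2)$. We can make $m_1/m_2$ approach $\beta(G)$, or approach $\beta_\F(G)$ with linear codes.

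For the upper bound, take a valid $(m,n)$ code. We may assume $n<2m$, since the claimed value exceeds $1/2$. Regard $\phi_i$ as a function of $Y_i$ and of the $X_B$ with $i\in B$. Different values of $Y_i$ give disjoint sets of outputs. So for some value $y_i$, the vector $\phi_i$ takes at most $q^{n-m}$ values when $Y_i=y_i$.

Set $X_{B'_v}=0$ and $X_{B_v}=x_v$ for all $v$, and choose the point messages so that $Y_i=y_i$ for all $i$. The vectors on the link and private points of $B'_v$ now depend only on the $x_u$ with $u\sim v$. By \eqref{eq:W}, $x_v$ is a function of $\phi_o$, $\phi_{z_v}$ and $(x_u)_{u\sim v}$.

The vector $\phi_{z_v}$ depends only on $x_v$ and takes at most $q^{n-m}$ values. It is therefore constant on some set $\Sigma_v$ of $q^{2m-n}$ values of $x_v$. Restricted to the product of the sets $\Sigma_v$, the function $\phi_o$ is an index code for $G$ with at most $q^{n-m}$ codewords. Hence
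\[
n-m\geq\beta(G)(2m-n),
\]
which rearranges to the claimed bound. If the code is linear, we can take $y_i=0$ and choose each $\Sigma_v$ to be a subspace. The resulting index code is linear, and the same inequality holds with $\beta_\F(G)$.
\end{IEEEproof}

\begin{corollary}
Over every finite field, there is an $A$ for which the linear capacity of $\calN(A)$ is strictly less than $C_\F(A)$.
\end{corollary}
\begin{IEEEproof}
By the vector form of the minrank argument of \cite{BBJK}, $\beta_\F(G)$ is the infimum of $\rank_\F(M)/d$ over matrices $M$ with $d\times d$ blocks that have identity blocks on the diagonal and zero blocks at nonadjacent pairs. This is the fractional Haemers bound. Bukh and Cox \cite{BC} show that for each finite field $\F_0$, some graph has a smaller value of this bound over $\F_0$ than over any field of different characteristic. Choosing $\ch(\F_0)\neq\ch(\F)$ gives $\beta(G)\leq\beta_{\F_0}(G)<\beta_\F(G)$. Now apply Theorem \ref{thm:index}.
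\end{IEEEproof}

\begin{example}
If $G$ is a single vertex, then $A_G$ has two blocks of size four that share two points, and its capacity is $2/3$. A set $S$ of points contains at most $|S|/3$ blocks. So both the rank bound of \cite[Theorem 3]{TR} and the expression in Theorem \ref{thm:main} are at least $3/4$. The rank bound is therefore not always tight, and the hypothesis of Theorem \ref{thm:main} cannot be dropped.
\end{example}

\subsection{Comparison with prior work}
In each of the graph and design families whose capacity is evaluated in \cite{TR}, two blocks share at most one point. For such a structure, $\nu(S)\leq|S|+\binom{|S|}2\leq|S|^2$ and $\nu(S)\leq N$. Its capacity is thus at least $N^{-1/2}$ over every field. Steiner triple systems reach this order, with capacity $1$ in characteristic $2$ and $6/(v+5)$ otherwise \cite[Proposition 5]{TR}. Theorem \ref{thm:gap} raises the ratio from $\Theta(\sqrt N)$ to $N^{1-o(1)}$, against an upper limit of $N/2$.

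\begin{example}
The network $\calN(A_{2,8})$ has $N=417198$ sources. Its capacity is $1$ in characteristic $2$, and $255/417198<1/1636$ otherwise. A Steiner triple system giving at most this many sources has capacity at least $1/264$.
\end{example}

The networks of \cite{RaiDas} need $\Theta(a^2)$ sources to have capacity $1/a$. Theorem \ref{thm:sunflower} with $l=2$ gives capacity $4/(k+3)$ over every field, so $4a-3$ sources suffice for $a\geq2$, at the cost of many more terminals. It also shows that, for odd $k\geq3$, the least capacity of a connected sum-network with $k$ sources lies between $2/k$ and $4/(k+3)$. The lower bound of \cite{RDS} thus has the correct order.

\section{Conclusions and Future Work}\label{sec:concl}
For closed incidence structures, the capacity of the associated sum-network is the reciprocal of the density of the sets whose M\"obius number is nonzero in the field. This extends the capacity theorem of \cite{TR} to all diagonal cases and to a large non-diagonal class. The ratio between capacities over two characteristics can be linear in the number of sources, and nearly linear when there are equally many terminals.

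We have not found the capacity for every incidence structure, and Theorem \ref{thm:index} shows that doing so is at least as hard as finding the broadcast rate of every undirected graph. Two narrower questions remain open. One is whether a ratio of order $N$ is possible with $N$ sources and $N$ terminals. The other is the exact least capacity of a connected sum-network with $k$ sources.

\begin{thebibliography}{99}
\bibitem{ACLY} R. Ahlswede, N. Cai, S.-Y. R. Li, and R. W. Yeung, ``Network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, 2000.
\bibitem{CDFZ} J. Cannons, R. Dougherty, C. Freiling, and K. Zeger, ``Network routing capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
\bibitem{AFKZ} R. Appuswamy, M. Franceschetti, N. Karamchandani, and K. Zeger, ``Network coding for computing: Cut-set bounds,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{R08} A. Ramamoorthy, ``Communicating the sum of sources over a network,'' in \emph{Proc. IEEE ISIT}, 2008.
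\bibitem{RL13} A. Ramamoorthy and M. Langberg, ``Communicating the sum of sources over a network,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 31, 2013.
\bibitem{RD12} B. K. Rai and B. K. Dey, ``On network coding for sum-networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{TR} A. Tripathy and A. Ramamoorthy, ``Sum-networks from incidence structures: construction and capacity analysis,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018; arXiv:1611.01887.
\bibitem{RDS} B. K. Rai, B. K. Dey, and S. Shenvi, ``Some bounds on the capacity of communicating the sum of sources,'' arXiv:0907.2090, 2009.
\bibitem{RaiDas} B. K. Rai and N. Das, ``On the capacity of sum-networks,'' in \emph{Proc. Allerton Conf.}, 2013.
\bibitem{DasRai} N. Das and B. K. Rai, ``Sum-networks: Dependency on characteristic of the finite field under linear network coding,'' arXiv:1610.08408, 2016.
\bibitem{XuGe} M. Xu and G. Ge, ``Linear network codes for vector-linear network function computation over three-layer networks,'' arXiv:2608.01566, 2026.
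\bibitem{TR14} A. Tripathy and A. Ramamoorthy, ``Sum-networks from undirected graphs: construction and capacity analysis,'' in \emph{Proc. Allerton Conf.}, 2014.
\bibitem{TR15} A. Tripathy and A. Ramamoorthy, ``Capacity of sum-networks for different message alphabets,'' in \emph{Proc. IEEE ISIT}, 2015.
\bibitem{Lind} B. Lindstr\"om, ``Determinants on semilattices,'' \emph{Proc. Amer. Math. Soc.}, vol. 20, 1969.
\bibitem{Wilf} H. S. Wilf, ``Hadamard determinants, M\"obius functions, and the chromatic number of a graph,'' \emph{Bull. Amer. Math. Soc.}, vol. 74, 1968.
\bibitem{LS} L. Lov\'asz and M. Saks, ``Communication complexity and combinatorial lattice theory,'' \emph{J. Comput. Syst. Sci.}, vol. 47, 1993.
\bibitem{LuSt} E. Lubetzky and U. Stav, ``Nonlinear index coding outperforming the linear optimum,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{Rota} G.-C. Rota, ``On the foundations of combinatorial theory I. Theory of M\"obius functions,'' \emph{Z. Wahrscheinlichkeitstheorie}, vol. 2, 1964.
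\bibitem{BBJK} Z. Bar-Yossef, Y. Birk, T. S. Jayram, and T. Kol, ``Index coding with side information,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{AHLSW} N. Alon, A. Hassidim, E. Lubetzky, U. Stav, and A. Weinstein, ``Broadcasting with side information,'' in \emph{Proc. IEEE FOCS}, 2008.
\bibitem{BC} B. Bukh and C. Cox, ``On a fractional version of Haemers' bound,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019; arXiv:1802.00476.
\end{thebibliography}

\end{document}
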